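\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Window}{\textsc{Window}}
\newcommand{\Filter}{\textsc{Filter}}
\newcommand{\Smoother}{\textsc{Smoother}}

\title{Exact filtering and smoothing at linear cost\\ in non-compact state-space models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particle smoothers have a bias that grows with the number $T$ of observations, and the best published bound for exact simulation in general state-space models is $O(T^2)$ operations. We construct a sampler that draws exactly from the joint smoothing distribution in $O(T)$ expected operations, and from the filter in $O(1)$ expected operations. Strong mixing is not assumed, and neither the states nor the observations need be bounded. The result covers nonlinear autoregressions on $\R^d$ with a wide class of observation densities, including stochastic volatility, and it allows misspecified data. For additive functionals of polynomial growth, $N$ draws give an unbiased estimator with $\mathrm{L}_q$ error $O(\sqrt{T/N})$, for all $N$ and $T$.
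\end{abstract}

\section{Introduction}

In a state-space model, a Markov chain $\{X_t\}_{t\ge0}$ is seen through noisy observations $\{Y_t\}_{t\ge0}$. Inference rests on the filter, which is the law of $X_T$ given $Y_{0:T}$, and on the joint smoothing distribution $\pi$, which is the law of $X_{0:T}$ given $Y_{0:T}$. For instance, the score and the E step of the EM algorithm are expectations under $\pi$ of additive functionals
\begin{equation}\label{eq:add}
S_T(x_{0:T})=\sum_{t=1}^T h_t(x_{t-1},x_t).
\end{equation}
Outside finite and conjugate models, these expectations are usually computed by simulation.

The standard tools are particle smoothers with a backward pass, such as the FFBS and FFBSi algorithms and their online versions \cite{GDW,DDS,DGMO,OW}. Dubarry and Le Corff \cite{DLC} proved that their FFBS and FFBSi estimators with $N$ particles have $\mathrm{L}_q$ error $O(\sqrt{T/N}+T/N)$ for bounded $h_t$. The first term is the error of $N$ independent draws from $\pi$. The second is a bias, present even when the states are independent (Remark~\ref{rem:bias}). Their proof assumes strong mixing: the transition density is bounded above and below. This essentially confines the state to a compact set, and it fails in both models of their numerical study. Without strong mixing there are results on time averages \cite{vH}, on asymptotic variances \cite{Wh,DMO,Ja}, and on time-uniform errors of particle filters \cite{CDM,DG}. They all concern approximations.

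Several methods remove the bias. Coupled conditional particle filters with backward sampling give unbiased estimators, though not exact draws, at cost $O(T\log T)$ under strong mixing \cite{KLSV}. Exact simulation from $\pi$ was considered in \cite{ACDR}. Lee, Doucet and {\L}atuszy\'nski \cite{LDL} obtained the first polynomial bound, $O(T^2)$, under regularity conditions that are uniform in time. Ensemble rejection sampling \cite{DDR} costs $O(T^3)$ when the weights are bounded above and below. For finite state spaces, exact draws given an infinite record are constructed in \cite{WL}. Linear-time perfect samplers are also known for finite spin systems and for hard spheres under strong spatial mixing \cite{FGY,AJ,AGPP}. That hypothesis is uniform in the location and in the boundary condition. A non-compact model with unbounded data has neither kind of uniformity.

We show that in such models exact draws can nevertheless be produced at the same order of cost as a single pass through the data. Theorem~\ref{th:chain} gives exact samplers for chains on arbitrary spaces under a local positivity condition. Theorem~\ref{th:main}, the main result, treats models on $\R^d$ with unbounded random observations. A trajectory with law exactly $\pi$ costs $O(T)$ expected operations, and an exact draw from the filter costs $O(1)$. Both orders are optimal. To our knowledge these are the first such bounds for a general class of non-compact nonlinear models. They yield unbiased estimators of $\pi(S_T)$ with error $O(\sqrt{T/N})$ at cost $O(NT)$.

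The construction has two parts. First, the state at a past time can be confined to a finite list of candidates without looking at the earlier data. If all the candidates lead to the same present state, the earlier data are never needed. Otherwise the sampler calls itself, and this recursion is subcritical. Second, a maximal inequality cuts the record into blocks. Each outlier is enclosed in a block whose two ends are tight uniformly in the data. An outlier then costs a polynomial in its size, whereas plain rejection would cost an exponential.

Several ingredients are borrowed. The candidate list is a form of the rejection coupler of Murdoch and Green \cite{MG}, and the coalescence test comes from coupling from the past \cite{PW}. Subcritical recursions of this type appear in \cite{AJ,AGPP}. Short windows are sampled by the algorithm of \cite{DDR}, which builds on \cite{Ne}. Backward sampling by rejection is from \cite{DGMO}. The residual coin is that of \cite{LDL}, flipped with Huber's Bernoulli factory \cite{Hu}. Coupling on local Doeblin sets is a standard tool in filter stability \cite{DFMP}.

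Section~\ref{sec:frame} describes the models and the algorithms, and Section~\ref{sec:results} states the results. Section~\ref{sec:ex} gives examples. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The appendix states the published inequalities that we use.

\section{Framework}\label{sec:frame}

Intervals of times are intervals of integers. A \emph{chain model} consists of standard Borel spaces $\X_0,\dots,\X_T$, probability measures $\lambda_t$ on $\X_t$, and measurable functions $G_t:\X_{t-1}\times\X_t\to[0,1]$. For $a\le t$, let
\[
\pi_{a,t}(\rmd x_{a:t})=\frac1{Z_{a,t}}\prod_{u=a}^t\lambda_u(\rmd x_u)\prod_{u=a+1}^tG_u(x_{u-1},x_u),
\]
where $Z_{a,t}$ is the normalizing constant. Thus $Z_{t,t}=1$. Write $\beta_{a,t}$ and $\phi_{a,t}$ for the first and last marginals of $\pi_{a,t}$, and set $\phi_t=\phi_{0,t}$ and $\pi=\pi_{0,T}$. If a state-space model has a bounded transition density and integrable likelihoods, one may take $G_t$ proportional to the former and $\lambda_t$ proportional to the latter. Then $\phi_t$ is the filter. Section~\ref{sec:ex} shows how to dispense with integrability.

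We count operations on real numbers. An arithmetic operation, an elementary function, a uniform random variable, an evaluation of a function defining the model and a test of membership in a prescribed set each cost one unit. In a chain model, $\kappa_t\ge1$ bounds the expected cost of a draw from $\lambda_t$, and also the cost of copying or comparing points of $\X_t$. Every call to a subroutine uses fresh randomness.

The algorithms depend on integers $M$ and $n$, a number $\eps\in(0,1]$ and sets $D_t\subset\X_t$. These are specified in \eqref{eq:par} below.

\subsection{Sampling a window}

The procedure $\Window(a,t)$ is ensemble rejection sampling \cite{DDR}.
\begin{enumerate}
\item For each $u\in[a,t]$, draw $\xi_u^1,\dots,\xi_u^M$ independently from $\lambda_u$. For $j\in\{1,\dots,M\}^{[a,t]}$, put $\omega(j)=\prod_{u=a+1}^tG_u(\xi_{u-1}^{j_{u-1}},\xi_u^{j_u})$ and $\Omega=\sum_j\omega(j)$. Restart if $\Omega=0$.
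\item Draw $J$ with probabilities $\omega(j)/\Omega$. Let $\Omega^J$ be the sum $\Omega$ recomputed after replacing by $1$ every factor that involves one of the points $\xi_u^{J_u}$.
\item With probability $\Omega/\Omega^J$, return $(\xi_u^{J_u})_{u\in[a,t]}$. Otherwise restart.
\end{enumerate}
The two sums and the draw of $J$ take $O(M^2)$ operations per time index, by the forward-backward recursion. The output has law $\pi_{a,t}$ (Lemma~\ref{lem:window}), so its first coordinate has law $\beta_{a,t}$.

\subsection{Forward and backward random maps}

A \emph{stream} from a law $\nu$ is an i.i.d.\ sequence $(\zeta^i,U^i)_{i\ge1}$, with $\zeta^i\sim\nu$ and $U^i$ an independent uniform variable on $[0,1]$. Its elements are generated when first needed and then stored. Different streams are independent.

Fix a terminal time $t$. For $u\le t$, take a stream from $\beta_{u,t}$, and let $f_u(x)$ be the first $\zeta^i$ such that $U^i\le G_u(x,\zeta^i)$. This is the \emph{forward map}. The same stream serves all the arguments $x$. Likewise, take a stream from $\phi_u$, and let $\overleftarrow f_u(x)$ be the first $\zeta^i$ such that $U^i\le G_{u+1}(\zeta^i,x)$. This is the \emph{backward map}.

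\subsection{The exact filter and the exact smoother}

The procedure $\Filter(t)$ is recursive.
\begin{enumerate}
\item If $t\le n$, return the last coordinate of $\Window(0,t)$. Otherwise set $s=t-n$.
\item Draw candidates $V^1,V^2,\dots$ from $\beta_{s,t}$. Mark each with probability $k(V^i)$, where $k=(\eps/4)\1_{D_s}$. Stop at the first marked candidate, and call its index $L$.
\item Compute $\Xi^i=f_t\circ\dots\circ f_{s+1}(V^i)$ for $i\le L$. If they are all equal, return their common value.
\item Otherwise, for $i=1,\dots,L-1$, flip a coin with success probability $\psi^\circ(V^i)$, where
\[
\psi(x)=\int\phi_{s-1}(\rmd x')\,G_s(x',x),\qquad \psi^\circ=\frac{\psi-k}{1-k}.
\]
Return $\Xi^i$ at the first success. If there is none, return $\Xi^L$.
\end{enumerate}
Steps 2 and 3 use only \Window{} on subintervals of $[s,t]$. In step 4, a coin with probability $\psi(x)$ is obtained by calling $\Filter(s-1)$, which returns some $x'$, and then succeeding with probability $G_s(x',x)$. For $x\notin D_s$ this is the required coin. For $x\in D_s$, the required coin is built from such flips by Lemma~\ref{lem:coin}.

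The procedure \Smoother{} sets $X_T=\Filter(T)$ and $X_u=\overleftarrow f_u(X_{u+1})$ for $u=T-1,\dots,0$. The stream of $\overleftarrow f_u$ is generated by calls to $\Filter(u)$.

\subsection{Models on $\R^d$ with unbounded observations}\label{sec:blocks}

Let $|\cdot|$ be the supremum norm. A \emph{Euclidean model} is given by measurable functions $v_t:\R^d\to\R$ and $w_t:\R^d\times\R^d\to\R_+$, which depend on the data and may depend on $T$. For $I=[a,t]$, put
\[
\mathcal U_I(x_{a:t})=\sum_{u=a}^tv_u(x_u)+\sum_{u=a+1}^tw_u(x_{u-1},x_u).
\]
The smoothing distribution $\pi$ has density proportional to $\exp(-\mathcal U_{[0,T]})$, and the filter is its last marginal. Numbers $b_t\ge1$, constrained by A2 below, measure the sizes of the observations. Write $B_I=\sum_{u\in I}b_u$.

Fix a threshold $H\ge1$. An interval $J$ is \emph{heavy} if $B_J>H|J|$. A time $s\in[1,T]$ is a \emph{cut} if no heavy interval of $[0,T]$ starts at $s$ or ends at $s-1$. Starting a new interval at each cut partitions $[0,T]$ into \emph{blocks} $I_0,I_1,\dots$. The \emph{block chain} is the chain model with
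\[
\X_k=(\R^d)^{I_k},\qquad \lambda_k(\rmd x)\propto\exp(-\mathcal U_{I_k}(x))\,\rmd x,\qquad G_k=\exp(-w_s(x_{s-1},x_s)),\quad s=\min I_k.
\]
Its joint law is $\pi$. We run \Filter{} and \Smoother{} on the block chain, and draw from $\lambda_k$ by Lemma~\ref{lem:block}.

The cuts are found from the recursions
\[
R_{s+1}=b_s-H+(R_s)^+,\quad R_0=0,\qquad R'_s=b_s-H+(R'_{s+1})^+,\quad R'_{T+1}=0.
\]
Indeed, $s$ is a cut if and only if $R_s\le0$ and $R'_s\le0$. The numbers $R_s$ are computed and stored as the data arrive, at a constant cost per observation. The second recursion is run backward from $T$ only as far as the algorithm needs.

\section{Non-asymptotic bounds on the cost and the error}\label{sec:results}

For chain models we make one assumption.
\begin{itemize}
\item[\textbf{A1}] For every $\delta\in(0,1)$, we are given $\eps(\delta)\in(0,1]$ and measurable sets $D_t(\delta)$ such that, for all $t$,
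\[
\lambda_t(D_t(\delta))\ge1-\delta,\qquad G_t\ge\eps(\delta)\quad\text{on }D_{t-1}(\delta)\times D_t(\delta).
\]
\end{itemize}
No relation between $\eps(\delta)$ and $\delta$ is required. Strong mixing is the case where $\eps(\delta)$ does not depend on $\delta$ and $D_t(\delta)=\X_t$. Set
\begin{equation}\label{eq:par}
\begin{gathered}
\eps_0=\eps(1/2),\quad \eps_1=\eps(\eps_0/8),\quad z=\eps_1^3/4,\quad \eps=\eps(2^{-8}z^2),\quad D_t=D_t(2^{-8}z^2),\\
n=\lceil20\,\eps^{-1}\log(40/\eps)\rceil,\qquad M=\lceil(n+1)z^{-2}\rceil,\qquad \gamma=2^{-1/(n+1)}.
\end{gathered}
\end{equation}

\begin{theorem}\label{th:chain}
Assume A1. Let $\Gamma=C_0\,n^4\eps^{-1}z^{-6}$, where $C_0$ is a sufficiently large universal constant.
\begin{enumerate}[(i)]
\item The output of $\Filter(t)$ has law $\phi_t$. Its expected cost is at most $\Gamma\sum_{u=0}^t\gamma^{t-u}\kappa_u$.
\item The output of \Smoother{} has law $\pi$. Its expected cost is at most $\Gamma\sum_{u=0}^T\kappa_u$.
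\item Let $q\ge2$ and $S=F_0(x_0)+\sum_{u=1}^TF_u(x_{u-1},x_u)$. Let $\sigma_u$ be the norm of $F_u$ in $\mathrm L_{2q}(\lambda_{u-1}\otimes\lambda_u)$, or in $\mathrm L_{2q}(\lambda_0)$ if $u=0$, and suppose that these norms are finite. If $X^1,\dots,X^N$ are independent outputs of \Smoother, then
\[
\Big\|\frac1N\sum_{i=1}^NS(X^i)-\pi(S)\Big\|_q\le\frac C{\sqrt N}\Big(\sum_{u=0}^T\sigma_u^2\Big)^{1/2},
\]
where $C$ depends only on $q$, $\eps$ and $z$.
\end{enumerate}
\end{theorem}

Unbounded data typically prevent A1 from holding uniformly in time, because one large observation can move $\lambda_t$ arbitrarily far. For Euclidean models we use the following assumptions instead. The constants $K,p\ge1$ and the numbers $b_t$ are known to the algorithm and do not depend on $T$.
\begin{itemize}
\item[\textbf{A2}] For all $t$, $x$ and $x'$,
\[
v_t(x)\ge|x|/K-b_t,\qquad \sup_{[0,1]^d}v_t\le b_t,\qquad 0\le w_t(x,x')\le b_t+K(1+|x|+|x'|)^p.
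\]
\item[\textbf{A3}] For all $t$ and all $R\ge b_t$, the functions $\min(v_t,R)$ and $w_t$ are $KR^p$-Lipschitz on $\{|x|\le R\}$ and $\{|x|,|x'|\le R\}$ respectively.
\item[\textbf{A4}] The data are random and $8\sup_t\E b_t\le H$. For every $q\ge2$ there is $C_q$ such that $\E|B_J-\E B_J|^q\le C_q|J|^{q/2}$ for all finite intervals $J$.
\end{itemize}
A2 is a growth condition and A3 a regularity condition on the model. A4 concerns only the data, which need not come from the model. It holds for large $H$ whenever $\{b_t\}$ is exponentially $\alpha$-mixing and has bounded moments of all orders (see the appendix).

\begin{theorem}\label{th:main}
Assume A2. For every $H\ge1$, every $T$ and every record of observations, the algorithms of Section~\ref{sec:blocks} return exact draws from the smoothing distribution $\pi$ and from the filter at time $T$. Let $\mathcal S_T$ and $\mathcal F_T$ be their expected costs given the data, not counting the stored numbers $R_s$.
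\begin{enumerate}[(i)]
\item Under A3 and A4, there is a constant $C$ such that, for all $T$,
\[
\E\,\mathcal S_T\le C(T+1),\qquad \E\,\mathcal F_T\le C.
\]
\item Assume A4, and let $S_T$ be as in \eqref{eq:add} with $|h_t(x,x')|\le(1+|x|+|x'|)^p$. Let $X^1,\dots,X^N$ be draws from $\pi$ that are independent given the data. The average of the $S_T(X^i)$ is conditionally unbiased for $\pi(S_T)$. For every $q\ge2$, there is a constant $C$ such that, for all $N$ and $T$,
\[
\Big\|\frac1N\sum_{i=1}^NS_T(X^i)-\pi(S_T)\Big\|_q\le C\sqrt{\frac{T+1}N}.
\]
The norm is taken over both the data and the simulation.
\item If $\{b_t\}$ is stationary and ergodic with $\E b_0<H/2$, then the family $\{\mathcal F_T\}_{T\ge0}$ is tight. This requires neither A3 nor A4.
\end{enumerate}
The constants depend only on $d$, $K$, $p$, $H$, the constants in A4 and, in (ii), on $q$.
\end{theorem}

\begin{remark}\label{rem:bias}
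The term $T/N$ in \cite{DLC} cannot be removed for the FFBS. Take independent uniform states in $\{0,1\}$, likelihood $1+x$, $h_t(x,x')=x'$ and the bootstrap proposal. Each term of $\pi(S_T)$ equals $2/3$. It is estimated by $2U/(1+U)$, where $NU$ is binomial with parameters $N$ and $1/2$. This function has second derivative at most $-1/2$, so the total bias is at most $-T/(16N)$. An error of order $\sqrt T$, the order of the statistical fluctuations of the score, therefore takes order $T^{3/2}$ operations. Theorem~\ref{th:main} reaches this error with $N=1$ and $O(T)$ operations.
\end{remark}

\begin{remark}
These are complexity results. The constant $\Gamma$ is polynomial in $1/\eps$ and $1/z$, but the constants of Theorem~\ref{th:main} are very large and grow quickly with $d$ and $H$. We make no claim of practical efficiency. Unlike a particle filter, the sampler needs valid bounds in A1, or in A2 and A3. A poor choice of $H$ affects only the cost.
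\end{remark}

The proof of Theorem~\ref{th:chain} rests on Lemma~\ref{lem:cut}: removing one factor $G_u$ multiplies $Z_{a,t}$ by at most $1/z$. This controls the cost of every rejection step. It also shows that trajectories rarely leave the sets $D_t$, so that the random maps coalesce exponentially fast. Step 4 of \Filter{} then makes at most $1/2$ recursive calls on average (Proposition~\ref{prop:filter}). For Theorem~\ref{th:main}, we show that the block chain satisfies A1 with constants that do not depend on the data (Lemma~\ref{lem:tight}). We then show that a block $I$ can be drawn at a cost polynomial in $B_I$ (Lemma~\ref{lem:block}), and that $B_I$ has bounded moments (Lemma~\ref{lem:size}).

\section{Examples}\label{sec:ex}

\subsection{Nonlinear autoregressions}\label{sec:ar}

Let $X_0$ have density $\chi$, and let $X_t=\mu(X_{t-1})+W_t$, where the $W_t$ are i.i.d.\ with density $\rho$. Let $\ell(x,y)$ be the log-likelihood of an observation $y$. Suppose that, for some norm $\|\cdot\|$ and constants $C$, $p\ge1$, $0\le\theta<1$ and $0\le\eta'<\eta(1-\theta)$:
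\begin{enumerate}[(a)]
\item $\|\mu(x)\|\le\theta\|x\|+C$, and $\log\rho(x)$ and $\log\chi(x)$ are at most $C-\eta\|x\|$;
\item $\mu$, $\log\rho$ and $\log\chi$ are locally Lipschitz, with gradients of polynomial growth;
\item $\ell(\cdot,y)$ is locally Lipschitz, $\ell(x,y)\le C(1+|y|)^p+\eta'\|x\|$, $\ell(\cdot,y)\ge-C(1+|y|)^p$ on $[0,1]^d$, and $|\nabla_x\ell|\le C(1+|x|+|y|+|\ell|)^p$.
\end{enumerate}
For $T\ge1$, set
\begin{align*}
w_t(x,x')&=-\log\rho(x'-\mu(x))-\eta\|x'\|+\eta\theta\|x\|+C(1+\eta),\\
v_t(x)&=\eta(1-\theta)\|x\|-\ell(x,y_t),\qquad 0<t<T,\\
v_0(x)&=-\log\chi(x)-\eta\theta\|x\|-\ell(x,y_0),\qquad v_T(x)=\eta\|x\|-\ell(x,y_T).
\end{align*}
For $T=0$, take $v_0=-\log\chi-\ell(\cdot,y_0)$. The added terms telescope, so $\exp(-\mathcal U_{[0,T]})$ is proportional to the smoothing density. The triangle inequality and (a) give $w_t\ge0$. The rest of A2 follows from (a)--(c) with $b_t=C'(1+|y_t|)^p$, for large $C'$ and $K$ and a larger exponent. For A3, let $R\ge b_t$. On $\{|x|\le R,\ v_t\le R\}$ we have $|\ell|=O(R)$, so $|\nabla v_t|$ is bounded there by a polynomial in $R$. Elsewhere $\min(v_t,R)$ is locally constant. The bound for $w_t$ follows from (b).

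Suppose now that the data come from the model. The chain $\{X_t\}$ satisfies a geometric drift condition for $1+\|x\|$, and bounded sets are small. It is therefore geometrically ergodic \cite[Chapter 16]{MT}, and $\sup_t\E\|X_t\|<\infty$. Hence $\{Y_t\}$ is exponentially $\alpha$-mixing, and A4 holds for large $H$ as soon as the $Y_t$ have bounded moments of all orders. This covers, for example, $Y_t=h(X_t)+\text{Gaussian noise}$, where $h$ has a gradient of polynomial growth. The map $h$ need not be bounded or injective, and the filter may be multimodal.

\subsection{Linear Gaussian and stochastic volatility models}

Let $\mu(x)=Ax$, where $A$ has spectral radius less than one, and let $\rho$ and $\chi$ be nondegenerate Gaussian densities. Then (a) and (b) hold in a suitable norm, and $\eta$ may be taken arbitrarily large. Linear Gaussian observations satisfy (c). In the stochastic volatility model, $d=1$ and
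\[
\ell(x,y)=-x/2-y^2\rme^{-x}/(2\beta^2)+\text{const}.
\]
Here $\ell\le C+|x|/2$ and $|\partial_x\ell|\le C+|x|+|\ell|$, so (c) holds. The observations have bounded moments of all orders. Theorem~\ref{th:main} thus applies to both models simulated in \cite{DLC}, and to the unbounded functional $\sum_tx_t$ used there.

\subsection{Strongly mixing models}

Under the assumptions of \cite{DLC}, the transition density with respect to a measure $\lambda$ satisfies $\sigma_-\le m\le\sigma_+$. The likelihoods satisfy $g_t\le\bar g$, $\chi(g_0)\ge c_-$ and $\int m(x,x')g_t(x')\lambda(\rmd x')\ge c_-$. Take $G_t=m/\sigma_+$, $\lambda_0\propto g_0\chi$ and $\lambda_t\propto g_t\lambda$. Then A1 holds with $\eps(\delta)=\sigma_-/\sigma_+$. Rejection from $\chi$, or from the transition out of a fixed state, samples $\lambda_t$ with acceptance probability at least $\sigma_-c_-/(\sigma_+\bar g)$. So Theorem~\ref{th:chain} applies on any standard Borel space with bounded $\kappa_t$. For \eqref{eq:add} it gives the error bound $CN^{-1/2}(\sum_t\operatorname{osc}(h_t)^2)^{1/2}$. This is the bound of \cite{DLC} without the factor $1+\sqrt{T/N}$.

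\section{Proof of Theorem~\ref{th:chain}}\label{sec:proof1}

A1 is in force throughout this section. For $E\subset[a,t]$, let $Z^E$ be the product of the constants $Z_{u,u'}$ over the maximal intervals $[u,u']$ of $[a,t]\setminus E$.

\begin{lemma}\label{lem:cut}
For $a\le s<t$,
\begin{equation}\label{eq:cut}
\iint\phi_{a,s}(\rmd x)\,G_{s+1}(x,x')\,\beta_{s+1,t}(\rmd x')=\frac{Z_{a,t}}{Z_{a,s}Z_{s+1,t}}\ge z.
\end{equation}
For $E\subset[a,t]$, we have $Z^E\le z^{-2|E|}Z_{a,t}$, and the marginal of $\pi_{a,t}$ on $E$ is at most $z^{-2|E|}\bigotimes_{u\in E}\lambda_u$. In particular,
\begin{equation}\label{eq:rare}
\pi_{a,t}(x_u\notin D_u\text{ for all }u\in E)\le2^{-8|E|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D'_u=D_u(\eps_0/8)$ and $D''_u=D'_u\cap D_u(1/2)$, so that $\lambda_u(D''_u)\ge1/4$. Paths in the sets $D''_u$ show that all the constants $Z_{a,t}$ are positive. Put $Z'_u=Z_{a,u}\phi_{a,u}(D'_u)$ for $u\ge a$, and $Z'_{a-1}=1$. Split the paths on $[a,s]$ according to the last time $s-j$ at which they lie in $D'_{s-j}$, with $s-j=a-1$ if there is none. Since $G_u\le1$,
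\[
Z_{a,s}\le\sum_{j=0}^{s-a+1}(\eps_0/8)^jZ'_{s-j}.
\]
Restricting the last $j$ coordinates to the sets $D''_u$ gives $Z'_s\ge\eps_1(\eps_0/4)^jZ'_{s-j}$ for each such $j$. Hence $Z_{a,s}\le2Z'_s/\eps_1$, that is, $\phi_{a,s}(D'_s)\ge\eps_1/2$. Reversing time gives $\beta_{s+1,t}(D'_{s+1})\ge\eps_1/2$. The equality in \eqref{eq:cut} follows from the definitions, and its left side is at least $\eps_1^3/4=z$.

Apply \eqref{eq:cut} successively at the bonds $(u-1,u)$ that touch $E$. There are at most $2|E|$ of them, so $Z_{a,t}\ge z^{2|E|}Z^E$. Bounding the corresponding factors $G_u$ by one shows that the marginal on $E$ is at most $(Z^E/Z_{a,t})\bigotimes_{u\in E}\lambda_u$. Finally, $\lambda_u(D_u^c)\le2^{-8}z^2$.
\end{proof}

The next lemma repeats the computation of \cite[Propositions 2 and 4]{DDR}, with Lemma~\ref{lem:cut} in place of a lower bound on the weights.

\begin{lemma}\label{lem:window}
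If $t-a\le n$, then $\Window(a,t)$ has law $\pi_{a,t}$ and expected cost $O(M^2\sum_{u=a}^t\kappa_u)$.
\end{lemma}

\begin{proof}
Let $l=t-a+1$. For each fixed $j$, we have $\Omega^j\ge\max(\Omega,1)$, and $\Omega^j$ is independent of $\xi^j=(\xi_u^{j_u})_u$. Its law does not depend on $j$. One attempt therefore succeeds and returns a point of a set $A$ with probability
\[
\sum_j\E\big[\omega(j)\1_A(\xi^j)/\Omega^j\big]=M^lZ_{a,t}\,\E[1/\Omega^j]\;\pi_{a,t}(A).
\]
This proves exactness. Group the terms of $\Omega^j$ by the set $E$ of times at which their index agrees with $j$. Lemma~\ref{lem:cut} gives
\[
\E\,\Omega^j=\sum_E(M-1)^{l-|E|}Z^E\le Z_{a,t}(M+z^{-2})^l.
\]
By Jensen's inequality, an attempt succeeds with probability at least $(1+z^{-2}/M)^{-l}\ge\rme^{-1}$.
\end{proof}

\begin{lemma}\label{lem:maps}
Let $a\le s\le t$. Suppose that $X_s$ and $X'_s$ each have the law of $x_s$ under $\pi_{a,t}$, and that the pair is independent of the forward streams. Put $X_u=f_u(X_{u-1})$ and $X'_u=f_u(X'_{u-1})$ for $s<u\le t$.
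\begin{enumerate}[(i)]
\item $X_{s:t}$ has the law of $x_{s:t}$ under $\pi_{a,t}$.
\item Computing $X_u$ examines at most $1/z$ elements of the stream on average.
\item $\P(X_{s+m}\ne X'_{s+m})\le3\rme^{-\eps m/4}$ for $0\le m\le t-s$.
\end{enumerate}
The same statements hold in reversed time for the backward maps and $\pi_{0,T}$.
\end{lemma}

\begin{proof}
Let $Q(x)=\int G_u(x,x')\beta_{u,t}(\rmd x')$. If $Q(x)>0$, then $f_u(x)$ has law $G_u(x,x')\beta_{u,t}(\rmd x')/Q(x)$ and takes $1/Q(x)$ trials on average. This law is the forward transition of $\pi_{a,t}$. Under $\pi_{a,t}$, the law of $x_{u-1}$ is $Q(x)\phi_{a,u-1}(\rmd x)/\phi_{a,u-1}(Q)$, and $\phi_{a,u-1}(Q)\ge z$ by \eqref{eq:cut}. Statements (i) and (ii) follow by induction on $u$.

Call step $u$ favourable if $X_{u-1}$ and $X'_{u-1}$ both lie in $D_{u-1}$. At a favourable step, both chains accept the first element of the stream if $\zeta^1\in D_u$ and $U^1\le\eps$. This event is independent of the past, and by \eqref{eq:rare} its probability is at least $\eps/2$. Once the chains meet, they stay together. So if $N_m$ counts the favourable steps among the first $m$, then $(1-\eps/2)^{-N_m}\1\{X_{s+m}\ne X'_{s+m}\}$ is a supermartingale. Therefore
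\[
\P(X_{s+m}\ne X'_{s+m},\ N_m\ge m/2)\le(1-\eps/2)^{m/2}\le\rme^{-\eps m/4}.
\]
If $N_m<m/2$, one of the chains lies outside $D_u$ at more than $m/4$ of the times $u\in[s,s+m-1]$. By (i), \eqref{eq:rare} and a union bound, this has probability at most $2\cdot2^m\cdot2^{-2m}\le2\rme^{-\eps m/4}$. This proves (iii). The last claim holds because A1 is invariant under time reversal.
\end{proof}

\begin{proposition}\label{prop:filter}
$\Filter(t)$ terminates almost surely, and its output has law $\phi_t$. If $t>n$, it calls $\Filter(t-n-1)$ at most $1/2$ times on average. The expected cost of its other operations is $O\big(n^3\eps^{-1}z^{-5}\sum_{u=(t-n)^+}^t\kappa_u\big)$.
\end{proposition}

\begin{proof}
We use induction on $t$. Lemma~\ref{lem:window} settles the case $t\le n$. Let $t>n$ and $s=t-n$. By the induction hypothesis, the calls to $\Filter(s-1)$ produce independent coins with probability $\psi(x)$. For $x\in D_s$, \eqref{eq:rare} gives $\psi(x)\ge\eps\,\phi_{s-1}(D_{s-1})>\eps/2$. So Lemma~\ref{lem:coin} applies, and each coin in step 4 takes at most $51/\eps$ calls on average, whatever the candidate. The index $L$ is geometric with parameter $\vartheta=(\eps/4)\beta_{s,t}(D_s)\ge\eps/8$.

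\emph{Exactness.} Consider the variant that carries out step 4 even when all the $\Xi^i$ are equal. It returns the same value. Call a candidate selected if it is marked or if its coin succeeds. Given $V^i$, this has probability $k(V^i)+(1-k(V^i))\psi^\circ(V^i)=\psi(V^i)$. The first selected candidate therefore has law proportional to $\psi(x)\beta_{s,t}(\rmd x)$, which is the law of $x_s$ under $\pi_{0,t}$. In the variant, this candidate is independent of the forward streams. By Lemma~\ref{lem:maps}(i) with $a=0$, its image under $f_t\circ\dots\circ f_{s+1}$ has law $\phi_t$.

\emph{Recursive calls.} Extend the candidates, their marks and their images to infinite sequences. By Lemma~\ref{lem:maps}(iii) with $a=s$, for $i\ge2$,
\[
\P(\Xi^i\ne\Xi^1)\le\delta_n:=3\rme^{-\eps n/4}\le3(\eps/40)^5.
\]
Let $A$ be the event that step 4 is reached. If $L\ge i$, none of the candidates $2,\dots,i-1$ is marked, and the latter event is independent of $(\Xi^1,\Xi^i)$. Hence
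\[
\P(A)\le\sum_{i\ge2}(1-\vartheta)^{i-2}\delta_n=\delta_n/\vartheta.
\]
Since $\E L^2\le2/\vartheta^2$, the Cauchy--Schwarz inequality bounds the expected number of calls by
\[
\frac{51}\eps\,\E[L\1_A]\le\frac{51}\eps\Big(\frac{2\delta_n}{\vartheta^3}\Big)^{1/2}\le\frac{1632\sqrt3}{40^{5/2}}<\frac12.
\]

\emph{Other operations.} The event $\{L\ge i\}$ is independent of $V^i$ and of the streams. By Lemma~\ref{lem:maps}(ii), steps 2 and 3 therefore use at most $(8/\eps)(1+n/z)$ candidates and stream elements on average. Each new one takes one call to \Window. The decision to make a call precedes that call, so Wald's identity applies. Lemma~\ref{lem:window} and $M=O(n/z^2)$ give the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chain}]
Let $m(t)$ be the expected cost of $\Filter(t)$, and $m(t)=0$ for $t<0$. Proposition~\ref{prop:filter} and Wald's identity give
\[
m(t)\le\Gamma_0\sum_{u=(t-n)^+}^t\kappa_u+\tfrac12\,m(t-n-1),\qquad\Gamma_0=O(n^3\eps^{-1}z^{-5}).
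\]
Iterating yields $m(t)\le2\Gamma_0\sum_{u\le t}\gamma^{t-u}\kappa_u$, which proves (i). By Lemma~\ref{lem:maps} for the backward maps, \Smoother{} has law $\pi$ and calls each $\Filter(u)$ at most $1/z$ times on average. Since $(1-\gamma)^{-1}=O(n)$, summing over $u$ proves (ii).

For (iii), let $\mathcal G_s$ be generated by $X_T$ and by the backward streams of index at least $s$, and let $\mathcal G_{T+1}$ be trivial. Then $S(X)-\pi(S)=\sum_{s=0}^Td_s$, where
\[
d_s=\E[S(X)\mid\mathcal G_s]-\E[S(X)\mid\mathcal G_{s+1}].
\]
Let $X'$ be the path obtained when stream $s$, or $X_T$ if $s=T$, is replaced by an independent copy. Then $d_s=\E[S(X)-S(X')\mid\mathcal G_s]$. The terms $F_u$ with $u>s+1$ are the same for both paths. For $u\le s+1$, they differ with probability at most $3\rme^{-\eps(s-u)/4}$, by Lemma~\ref{lem:maps}(iii). By Lemma~\ref{lem:cut}, the $\mathrm L_{2q}(\pi)$ norm of $F_u$ is at most $z^{-2/q}\sigma_u$. H\"older's inequality now gives
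\[
\|d_s\|_q\le C\sum_{u\le(s+1)\wedge T}\rme^{-\eps(s-u)/(8q)}\sigma_u.
\]
Young's convolution inequality yields $\sum_s\|d_s\|_q^2\le C\sum_u\sigma_u^2$. Apply \eqref{eq:burk} to the $N(T+1)$ martingale differences of the $N$ independent runs.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof2}

A2 is in force throughout this section. For an interval $I$, write $\hat Z_I=\int\exp(-\mathcal U_I)$, with $\hat Z_\emptyset=1$. Let $\lambda_I$ be the law with density $\exp(-\mathcal U_I)/\hat Z_I$. Put $\tau(R)=\int_{|x|>R}\rme^{-|x|/K}\rmd x$.

\begin{lemma}\label{lem:tight}
For every record of observations, the block chain satisfies A1 with an explicit function $\eps(\cdot)$ that depends only on $d$, $K$, $p$ and $H$.
\end{lemma}

\begin{proof}
Let $\Lambda=\exp(3H+K3^p)$, and choose $R_0$ such that $\tau(R_0)\Lambda\le1/2$. Let $I=[a,t]$ be a block such that $t+1$ is a cut. Then $B_{[t-j,t]}\le H(j+1)$ for $0\le j\le t-a$. Let $Z'_u$ be the integral of $\exp(-\mathcal U_{[a,u]})$ over $\{|x_u|\le R_0\}$, with $Z'_{a-1}=1$. Split the paths on $[a,t-1]$ according to the last time $t-1-j$ at which $|x_u|\le R_0$. Since $w_u\ge0$,
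\[
\hat Z_{[a,t-1]}\le\sum_{j=0}^{t-a}Z'_{t-1-j}\prod_{u=t-j}^{t-1}\rme^{b_u}\tau(R_0).
\]
For each such $j$, restricting $x_{t-j},\dots,x_t$ to $[0,1]^d$ gives
\[
\hat Z_I\ge Z'_{t-1-j}\,\rme^{-K(2+R_0)^p}\prod_{u=t-j}^t\rme^{-2b_u-K3^p}.
\]
Therefore
\[
\frac{\hat Z_{[a,t-1]}}{\hat Z_I}\le\rme^{K(2+R_0)^p}\sum_{j\ge0}\tau(R_0)^j\Lambda^{j+1}\le2\Lambda\rme^{K(2+R_0)^p}.
\]
Using $w_t\ge0$ and $b_t\le H$, we obtain, for all $R$,
\begin{equation}\label{eq:end}
\lambda_I(|x_t|>R)\le\frac{\hat Z_{[a,t-1]}}{\hat Z_I}\,\rme^H\tau(R)\le C_1\tau(R),\qquad C_1=2\Lambda^2\rme^{H+K(2+R_0)^p}.
\end{equation}
If $a$ is a cut, the same argument applies from the left end. The only change is that the bond leading back to $\{|x|\le R_0\}$ involves one more number $b_u$. This costs one more factor $\Lambda$, which $C_1$ allows for. So $\lambda_I(|x_a|>R)\le C_1\tau(R)$ as well.

Given $\delta$, choose $R_\delta$ such that $2C_1\tau(R_\delta)\le\delta$. Let $D_k(\delta)$ be the set of paths on $I_k$ that satisfy $|x_u|\le R_\delta$ at each end of $I_k$ adjacent to another block. Then $\lambda_k(D_k(\delta))\ge1-\delta$. A cut $s$ satisfies $b_s\le H$, so A1 holds with $\eps(\delta)=\exp(-H-K(1+2R_\delta)^p)$.
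\end{proof}

\begin{lemma}\label{lem:block}
There are constants $c$ and $C$, depending only on $d$, $K$ and $p$, with the following properties. For every interval $I$, writing $B=B_I$,
\begin{equation}\label{eq:tail}
\lambda_I\Big(\max_{u\in I}|x_u|>R\Big)\le\exp\big(cB-R/(2K)\big),\qquad R>0.
\end{equation}
An exact draw from $\lambda_I$ can be made at expected cost at most $C\rme^{(c+1)B}$. Under A3, it can be made at expected cost at most $CB^r$, where $r=2d(p+2)+1$.
\end{lemma}

\begin{proof}
Let $l=|I|$, so that $l\le B$. Restricting all the coordinates to $[0,1]^d$ gives $\hat Z_I\ge\exp(-(2+K3^p)B)$. Also,
\begin{equation}\label{eq:crude}
\exp(-\mathcal U_I(x))\le\exp\Big(B-\sum_{u\in I}|x_u|/K\Big).
\end{equation}
Define $\mathcal T_R(x)=\exp\big(B-R/(2K)-\sum_u|x_u|/(2K)\big)$. The integral of $\rme^{-|x|/(2K)}$ over $\R^d$ is $d!\,(4K)^d$. With $c=3+K3^p+\log(d!\,(4K)^d)$, it follows that
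\begin{equation}\label{eq:mass}
\int\mathcal T_R\le\hat Z_I\exp\big(cB-R/(2K)\big).
\end{equation}
Outside the cube $\Pi=\{\max_u|x_u|\le R\}$, \eqref{eq:crude} gives $\exp(-\mathcal U_I)\le\mathcal T_R$. This proves \eqref{eq:tail}. The right side of \eqref{eq:crude} is a multiple of an elementary product density, and its mass is at most $\rme^{cB}\hat Z_I$. Rejection from it gives the first cost bound.

Now assume A3. Take $R=2KcB$, so that $R\ge B$ and $\int\mathcal T_R\le\hat Z_I$. Let $\tilde{\mathcal U}$ be $\mathcal U_I$ with each $v_u$ replaced by $\min(v_u,R)$. We claim that
\begin{equation}\label{eq:trunc}
\exp(-\mathcal U_I)\le\exp(-\tilde{\mathcal U})\le\exp(-\mathcal U_I)+\mathcal T_R\quad\text{on }\Pi.
\end{equation}
The first inequality is clear. On $\Pi$ we have $\min(v_u,R)\ge|x_u|/K-b_u$ for all $u$. If $\tilde{\mathcal U}(x)\ne\mathcal U_I(x)$, one of these minima equals $R$, which is at least $R/(2K)+|x_u|/(2K)$. In that case $\exp(-\tilde{\mathcal U}(x))\le\mathcal T_R(x)$, and the claim follows.

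By A3, $\tilde{\mathcal U}$ is $2lKR^p$-Lipschitz on $\Pi$. Divide $[-R,R]^d$ into $O(B^{d(p+2)})$ equal cubes of side at most $1/(2lKR^p)$. Let $[x]$ be the path of the centres of the cubes containing the $x_u$. Then $|\tilde{\mathcal U}(x)-\tilde{\mathcal U}([x])|\le1$ on $\Pi$. The function
\[
\mathcal E(x)=\1_\Pi(x)\exp\big(1-\tilde{\mathcal U}([x])\big)+\mathcal T_R(x)
\]
dominates $\exp(-\mathcal U_I)$ everywhere. By \eqref{eq:mass} and \eqref{eq:trunc}, its mass is at most $(2\rme^2+1)\hat Z_I$.

Up to normalization, the first term of $\mathcal E$ is a finite Markov chain on the small cubes, followed by uniform draws inside them. The forward-backward recursion computes its mass and samples it in $O(lB^{2d(p+2)})=O(B^r)$ operations. The second term is a product density with explicit mass. Rejection from $\mathcal E$ is exact and takes at most $2\rme^2+1$ attempts on average.
\end{proof}

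For $t\in[0,T]$, let $B(t)$ be the value of $B_I$ on the block $I$ that contains $t$.

\begin{lemma}\label{lem:size}
Under A4, $\sup_T\sup_{t\le T}\E B(t)^m<\infty$ for every $m\ge1$.
\end{lemma}

\begin{proof}
An interval containing both $s-1$ and $s$, where $s$ is a cut, is a disjoint union of two intervals that are not heavy. So it is not heavy. Every heavy interval therefore lies within one block.

Let $I$ be a block of length $l\ge2$. Consider the times in $I$ at which a heavy interval starts. Choose a heavy interval starting at the first such time, then one starting at the first such time not yet covered, and so on. These intervals are disjoint subsets of $I$, so their total length is at most $B_I/H$. Hence there are at most $B_I/H$ such times. The same bound holds for the times at which a heavy interval ends. The last $l-1$ times of $I$ are not cuts, so $l-1\le2B_I/H$. This gives $B_I\ge Hl/4$.

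For a deterministic interval $J$, put $\Delta_J=B_J-\E B_J$. By A4, $\E B_J\le H|J|/8$ and $H\ge8$. If $J$ is a block of length at least two, we thus have $\Delta_J\ge B_J/2\ge|J|$. For $q=2m+6$, it follows that
\[
B(t)^m\le b_t^m+2^m\sum_{J\ni t}|\Delta_J|^q\,|J|^{m-q}.
\]
There are at most $l$ intervals of length $l$ containing $t$. By A4, the sum has expectation at most $C_q\sum_ll^{1+m-q/2}=C_q\sum_ll^{-2}$. A4 with $|J|=1$ bounds $\E b_t^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:tight}, Theorem~\ref{th:chain} applies to the block chain, conditionally on the data. The constants $\Gamma$ and $\gamma$ are deterministic and do not depend on $T$. This proves exactness. The filter draw is the last coordinate of the draw of the last block. Locating a block costs a multiple of its length, and is needed only for blocks that are drawn. It can therefore be included in the bounds of Lemma~\ref{lem:block}. Let $B_{(0)},B_{(1)},\dots$ be the values of $B_I$ on the blocks, counted backward from $T$.

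\emph{Proof of (i).} Theorem~\ref{th:chain} and Lemma~\ref{lem:block} give
\[
\mathcal S_T\le C\sum_jB_{(j)}^r\le C\sum_{t=0}^TB(t)^r,\qquad\mathcal F_T\le C\sum_j\gamma^jB_{(j)}^r.
\]
Lemma~\ref{lem:size} yields $\E\,\mathcal S_T\le C(T+1)$. For the filter, let $\Theta=\max_{t\le T}B(t)(1+T-t)^{-1/2}$. Then
\[
\E\,\Theta^{2r}\le\sum_{t=0}^T(1+T-t)^{-r}\,\E B(t)^{2r}\le C.
\]
Let $l_j$ be the total length of the last $j+1$ blocks. Each of these blocks satisfies $|I|\le B_I\le\Theta\sqrt{l_j}$. So $l_j\le(j+1)\Theta\sqrt{l_j}$, and hence $B_{(j)}\le(j+1)\Theta^2$. Thus $\mathcal F_T\le C\Theta^{2r}$, which has bounded expectation.

\emph{Proof of (ii).} Unbiasedness follows from exactness. Write $S_T=\sum_kF_k$, where $F_k$ is the sum of the terms $h_t$ with $t\in I_k$ and $t\ge1$. This function depends only on blocks $k-1$ and $k$. By \eqref{eq:tail}, each $\mathrm L_m(\lambda_I)$ norm of $\max_{u\in I}|x_u|$ is $O(B_I)$. Hence
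\[
\sigma_k\le CB_{I_k}(B_{I_{k-1}}+B_{I_k})^p,\qquad\sum_k\sigma_k^2\le C\sum_{t=0}^TB(t)^{2p+2},
\]
with $B_{I_{-1}}=0$. Apply Theorem~\ref{th:chain}(iii) given the data, and then take the $\mathrm L_q$ norm over the data. Minkowski's inequality and Lemma~\ref{lem:size} bound the $\mathrm L_{q/2}$ norm of the last sum by $C(T+1)$.

\emph{Proof of (iii).} Extend $\{b_t\}$ to a stationary ergodic sequence indexed by $\mathbb Z$. Call $s$ a global cut if no heavy interval of $\mathbb Z$ starts at $s$ or ends at $s-1$. By the maximal ergodic inequality, each of these two obstructions has probability at most $\E b_0/H<1/2$. So the global cuts have positive density.

Let $B^*_0,B^*_1,\dots$ be the values of $B_I$ on the global blocks, counted backward from the one containing $T$. By the ergodic theorem, the length of the $i$th global block is $o(i)$ almost surely. A global block is not heavy, so $B^*_i=o(i)$ as well. Every global cut in $[1,T]$ is a cut. Hence $B_{(j)}\le\max_{i\le j}B^*_i$, and the first cost bound of Lemma~\ref{lem:block} gives
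\[
\mathcal F_T\le C\sum_{j\ge0}\gamma^j\exp\Big((c+1)\max_{i\le j}B^*_i\Big).
\]
The right side is almost surely finite, and by stationarity its law does not depend on $T$.
\end{proof}

\appendix
\section{Technical results}

Huber \cite[Theorem 1]{Hu} gives the following Bernoulli factory. Let $c>1$ and $\epsilon\in(0,1)$ be known, and let $x$ be unknown with $cx\le1-\epsilon$. From independent coins with success probability $x$, his algorithm produces a coin with success probability $cx$. It uses at most $9.5\,c/\epsilon$ flips on average, and a bounded number of other operations per flip. The next lemma is Problem 2 of \cite{LDL}.

\begin{lemma}\label{lem:coin}
Let $k=\eps/4\le1/4$, and let $\psi\ge2k$ be unknown. A coin with success probability $(\psi-k)/(1-k)$ can be produced from at most $51/\eps$ flips, on average, of a coin with success probability $\psi$.
\end{lemma}

\begin{proof}
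Apply the factory with $x=1-\psi$, $c=1/(1-k)\le4/3$ and $\epsilon=k$. This is allowed because $1-2k\le(1-k)^2$. Return the complement of its output.
\end{proof}

For martingale differences $d_i$ and $q\ge2$, Burkholder's inequality \cite[Theorem 2.10]{HH} and Minkowski's inequality give
\begin{equation}\label{eq:burk}
\Big\|\sum_id_i\Big\|_q\le C(q)\Big(\sum_i\|d_i\|_q^2\Big)^{1/2}.
\end{equation}

To check A4 we use Rosenthal's inequality for mixing sequences \cite[Section 1.4]{Do}. Let $\{\xi_t\}$ be a centred sequence, not necessarily stationary, whose $\alpha$-mixing coefficients decay exponentially. If $\sup_t\E|\xi_t|^m<\infty$ for all $m$, then for each $q\ge2$ there is $C_q$ such that $\E|\sum_{t\in J}\xi_t|^q\le C_q|J|^{q/2}$ for all finite intervals $J$.

\end{document}
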